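\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mech}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Crowdsourced Judgement Elicitation with Unrestricted Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A requester who cannot verify crowdsourced judgements would like careful, honest work to be the workers' most profitable equilibrium. Dasgupta and Ghosh obtained this guarantee for binary tasks under the hypothesis that every agent treats her tasks alike, and later multi-task mechanisms make similar assumptions. Without the hypothesis, agents can earn more by agreeing on an answer key and doing no work.

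We give a mechanism that needs no such hypothesis. Agents may know the entire assignment, coordinate on the identities of tasks, choose their effort adaptively, and base each report on everything they have observed. Full effort with truthful reporting is a strict equilibrium, and it gives every agent at least as much utility as any Nash equilibrium, with ties only for unavoidable relabelings. The mechanism collects only evaluations and knows only bounds on the prior, proficiencies and costs. It works for any number $D\ge2$ of tasks per agent and $T\ge2$ of reports per task; six agents suffice when $D=T=2$. With three reports per task and sufficiently many tasks per agent, we obtain the same exact guarantee for any finite set of answers whose correlations have a known symmetric sign pattern that distinguishes the answers. The main idea is to let agents with no common task bet against each other, so that approximately equal treatment of tasks becomes a consequence of equilibrium.
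\end{abstract}

\section{Introduction}

In peer grading, content moderation and data labeling, the requester observes neither the correct answers nor the effort spent on finding them. Payments must therefore be computed by comparing reports. This creates a difficulty: workers who have agreed on what to say will match each other more reliably than workers who examine the tasks.

Dasgupta and Ghosh~\cite{DG} addressed this difficulty by using several tasks at once. Their mechanism pays for agreement on a common task and deducts agreement on unrelated tasks. Their main theorem~\cite[Theorem 7]{DG} states that full effort with truthful reporting is the equilibrium with the highest reward for every agent, provided that tasks are `apriori equivalent'. This proviso restricts strategies: it requires each agent's report to have the same marginal distribution on all her tasks.

The restriction matters whenever tasks have names. If the agents settle in advance on a suitable answer for each task, they collect the agreement reward and escape the deduction (Proposition~\ref{p-old}). Nor can the usual method of proof survive, since it shows that truthful reporting pays at least as much as every permitted {\em profile}. An agent's truthful payment is an average over tables of reports, and the agents can submit the best of these tables at no cost. A mechanism can only hope to ensure that such profiles are not equilibria. Can it do this for all of them, including mixed and partly informed ones, without knowing the prior or the proficiencies?

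\medskip
\noindent{\bf Our Contributions.} We show that it can. We keep the information model of~\cite{DG} and allow every strategy: an agent examines any of her tasks, in an adaptively chosen order, and then submits any reports she likes.
\begin{enumerate}
\item[(i)] For all $D,T\ge2$ we give a deterministic mechanism in which full effort with truthful reporting is a strict equilibrium (Theorem~\ref{t-strict}).
\item[(ii)] No Nash equilibrium gives any agent more utility, net of the cost of effort (Theorem~\ref{t-main}). Every agent is strictly worse off in every other equilibrium, except when all agents invert all their reports or, under the uniform prior, all raters invert a common set of tasks. No mechanism can avoid these exceptions.
\item[(iii)] The guarantee extends to any finite set of answers, with agent-specific marginals and task-specific correlations, when the correlations follow a known symmetric sign pattern with distinct rows (Theorem~\ref{t-many}). Here $T=3$ and $D$ is sufficiently large.
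\end{enumerate}
Our assignments are sparse, in that two agents share at most one task. Some condition on the assignment is necessary: if all agents perform the same tasks, no mechanism has properties (i) and (ii) (Proposition~\ref{p-dense}).

The binary mechanism combines three ideas. First, each agent plays a high-stakes zero-sum game against an agent who shares no task with her. This forces her marginals to be nearly equal across tasks. Second, she pays a small fee for giving different answers on different tasks. Together, the bet and the fee imply that in any equilibrium she varies her answers at most about as often as a truthful agent would. Third, everyone {\em else} is rewarded when she varies her answers. One further term turns the resulting approximate comparison into an exact one.

\subsection{Related Work}

Peer prediction was introduced by Miller, Resnick and Zeckhauser~\cite{MRZ}. Shnayder, Agarwal, Frongillo and Parkes~\cite{SAFP} extended the mechanism of~\cite{DG} to many answers by scoring with the sign pattern of the correlations, and we use their score in \S\ref{s-many}. They reduce to a single strategy per agent by presenting tasks in random order, which prevents coordination on task identities. Mechanisms based on mutual information~\cite{KS19,SY}, and Kong's determinant mechanism~\cite{Kong}, need less knowledge of the correlations and assume that an agent uses one strategy on all tasks. The number of tasks needed in that model is studied in~\cite{Kong26,Aznag}.

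The closest work relaxes this assumption. Zhang and Schoenebeck~\cite{ZS} let each report depend on all of an agent's signals, and use a combination of shared and unshared tasks to make truthful reporting a best-paid equilibrium. Their concern is dependence on signals; we also allow coordination on identities. Frongillo~\cite{Fro} allows both kinds of dependence. He shows that truthful reporting remains an equilibrium of the determinant mechanism, but that a fixed answer key pays more. We are not aware of an earlier mechanism that collects only evaluations, does not know the prior, and makes truthful effort the best equilibrium over this strategy space.

Several of our tools have precedents. Payments that depend only on other agents' reports were used to rank equilibria by Kong, Ligett and Schoenebeck~\cite{KLS}, for a known prior. Kong and Schoenebeck~\cite{KS18} combined such payments with zero-sum transfers in a mechanism that also elicits predictions. High-stakes matching pennies is a standard way to equalize probabilities in reductions between games~\cite{DGP}, and constraining marginals across linked decisions is the idea behind the quotas of Jackson and Sonnenschein~\cite{JS}. Finally, Gao, Wright and Leyton-Brown~\cite{GWL} study coordination on cheap signals attached to tasks; see~\cite{YZ} for a recent remedy based on audits. That problem changes the information model, and we do not solve it (\S\ref{s-disc}).

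\section{Model}
\label{s-model}

{\em Tasks.} Each task $j$ has a hidden type $\theta_j\in\{-1,1\}$. Types are independent with common mean $\mu$.

{\em Agents.} There are $n$ risk-neutral agents. Each is assigned $D\ge2$ tasks, and each task has $T\ge2$ raters. The assignment and the identities of all tasks and agents are common knowledge.

{\em Proficiency.} By paying a cost $c_{ij}\in[0,1]$, agent $i$ can examine her task $j$ and observe an evaluation $x_{ij}\in\{-1,1\}$. It equals $\theta_j$ with probability $p_i$, and errors are independent of each other and of the types. Without effort she learns nothing. We regard $x_{ij}$ as defined whether or not it is observed. Put $a_i=2p_i-1$. For $0<\delta<1$, an instance is {\em $\delta$-bounded} if
\[
|\mu|\le1-\delta\qquad\text{and}\qquad \delta\le a_i\le1\quad\text{for all }i.
\]
The mechanism knows $\delta$ but not the instance. Bounds of this kind are needed to cover a positive cost, because the value of an evaluation in any fixed mechanism vanishes as $a_i\to0$ or $|\mu|\to1$.

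{\em Strategies.} A pure strategy is a decision tree. It examines tasks one at a time, choosing the next task and when to stop from what it has seen, and ends with a report $X_i\in\{-1,1\}^D$. Agents may mix arbitrarily, using independent coins. This includes all the strategies of~\cite{DG}. The {\em truthful} strategy examines every task and reports $X_i=x_i$.

{\em Mechanisms.} A mechanism maps the reports to payments. An agent's utility $U_i$ is her expected payment minus her expected cost, and equilibrium means Nash equilibrium. A star, as in $U_i^*$, denotes an expected value when all agents are truthful.

\section{Mechanism}
\label{s-mech}

We first show that a new mechanism is needed. The example is similar to Frongillo's for the determinant mechanism~\cite{Fro}.

\begin{proposition}\label{p-old}
The mechanism of~\cite{DG} can have an equilibrium with no effort that pays every agent at least twice her truthful reward.
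\end{proposition}
\begin{proof}
Let the agents be the vertices and the tasks the edges of a cycle of length $12$. If $i$ and $r$ share task $j$, and their other tasks are $j'$ and $j''$, that mechanism pays $i$ the reward $(X_{ij}X_{rj}-X_{ij'}X_{rj''})/2$ for $j$, up to scaling. Its truthful expectation is $a_ia_r(1-\mu^2)/2\le1/2$. Now label the edges $1,1,-1,-1,1,1,\dots$ and let everyone report the labels. Every reward is $1$, its largest possible value, and no cost is incurred.
\end{proof}

Join two agents by an edge if they share a task, and measure distance in the resulting graph.

\begin{definition}
An assignment is {\em admissible} if any two agents share at most one task, $n$ is even, and the agents can be numbered modulo $n$ so that $k$ and $k+1$ are always at distance at least $4$.
\end{definition}

Admissible assignments exist for all $D$ and $T$ (\S\ref{s-graph}). Fix one, with its numbering. Agents $2t-1$ and $2t$ are {\em opponents}, and $\bar\imath$ denotes the opponent of $i$. Arrange the raters of each task $j$ in a cycle, and let the {\em reference rater} $r(k,j)$ be the successor of $k$.

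Each agent numbers her tasks $0,\dots,D-1$. When a formula involves two agents, a subscript $j$ refers to the same task for both, whatever number each gives it. For a report $y$ and $1\le l\le D-1$, define
\[
s_l(y)=\frac{y_l-y_0}{2},\qquad \phi(y)=\sum_{l=1}^{D-1}w_l\,s_l(y)^2,\qquad w_1=D-1,\quad w_l=1\ \ (l\ne1).
\]
Thus $\phi$ is a weighted count of the answers that differ from the answer on task $0$. Write $s_{kl}=s_l(X_k)$, and put $g_{kl}=s_{kl}$ for $l\ge1$ and $g_{k0}=-s_{k1}$. In either case $g_{kj}$ is half the difference between $k$'s report on $j$ and her report on another task.

\begin{definition}[Mechanism $\Mech$]
Agent $i$ is paid $\beta(A_i+Z_i+M^4B_i)$, where
\begin{align*}
A_i&=\sum_{j}X_{ij}\,g_{r(i,j),j}-\eta\,\phi(X_i),\\
Z_i&=(-1)^iM\sum_{l=1}^{D-1}s_{il}\,s_{\bar\imath l},\\
B_i&=\sum_{k\ne i}\phi(X_k)+K\sum_{k:\ i\notin\{k,k+1\}}W_kW_{k+1}.
\end{align*}
To define $W_k$, which depends on $i$, write $k$'s tasks $\{0,1\}$ as $\{j,j'\}$ with $r(k,j)\ne i$, and set
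\[
W_k=X_{k0}X_{k1}\,g_{r(k,j),j}+\frac\gamma2\sum_{l\ne j'}(X_{kl}-X_{kj'}).
\]
The parameters are
\[
\eta=\frac{\delta^3}{8D},\qquad\gamma=\frac{\delta^3}{D},\qquad K=\frac{8nD}{\delta^8\gamma^2},\qquad\beta=\frac{4D}{\eta}\Big(\frac2\delta\Big)^D,
\]
and $M$ is sufficiently large in terms of $\delta$, $n$ and $D$.
\end{definition}

The choice of $j$ is possible because $k$ shares at most one task with $i$. The term $A_i$ is an agreement reward with a deduction, in the manner of~\cite{DG}, minus the fee. The {\em bets} $Z_i$ sum to zero, and a truthful agent's bet has mean zero whatever her opponent does. The {\em bonus} $B_i$ does not involve $i$'s reports, so it affects the ranking of equilibria but not the set of equilibria. Adding a constant makes all payments nonnegative and participation individually rational.

The terms $W_k$ are needed when $\mu$ is close to zero. Inverting a single task then changes the marginals too little for the bets to prevent it, and it increases the expected value of $\phi$ by order $\mu^2$. The products $W_kW_{k+1}$ lose more than this.

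\section{Analyzing $\Mech$}
\label{s-eq}

Fix a $\delta$-bounded instance. In this section, constants in $O(\cdot)$ depend only on $\delta$, $n$ and $D$.

\subsection{Preliminaries}

{\em Slopes.} Let $m_k=\E x_{kj}=a_k\mu$. Two raters $k,r$ of a task have evaluations with covariance $\kappa_{kr}=a_ka_r(1-\mu^2)\in[\delta^3,1]$. For a function $F$ of $k$'s evaluations and coins, let
\[
\partial_jF=\tfrac12\big(\E[F\mid x_{kj}=1]-\E[F\mid x_{kj}=-1]\big),
\]
so that $\E[F\mid x_{kj}]=\E F+(x_{kj}-m_k)\partial_jF$. Suppose $k$ and $r$ share task $j$, and $F'$ is a function of $r$'s evaluations and coins. Since they share no other task,
\begin{equation}\label{e-cov}
\E[F'\mid x_k]=\E F'+\kappa_{kr}\frac{x_{kj}-m_k}{1-m_k^2}\,\partial_jF',\qquad
\E[FF']=\E F\,\E F'+\kappa_{kr}\,\partial_jF\,\partial_jF'.
\end{equation}
By the distance condition, $W_k$ and $W_{k+1}$ involve disjoint sets of agents and tasks. They are therefore independent under every strategy profile.

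\medskip
\noindent{\em An agent's problem.} Fix an agent $k$ and the strategies of the others. If her evaluations are $x$ and she reports $y$, the conditional expectation of $A_k+Z_k$ is
\[
Q_x(y)=\sum_jh_j(x_j)\,y_j-\eta\phi(y),\qquad h_j=h_j^A+\lambda_j,
\]
where, with $r=r(k,j)$,
\begin{equation}\label{e-field}
h_j^A(z)=\E g_{rj}+\kappa_{kr}\frac{z-m_k}{1-m_k^2}\,\partial_jg_{rj},
\qquad |\lambda_j|\le MD\max_l|\E s_{\bar kl}|.
\end{equation}
The constants $\lambda_j$ come from the bet. If the others are truthful, then $\lambda_j=\E g_{rj}=0$ and $\partial_jg_{rj}=1/2$. The resulting function $h_j^*$ satisfies
\begin{equation}\label{e-margin}
z\,h_j^*(z)=\frac{\kappa_{kr}}{2(1+zm_k)}\ge\frac{\delta^3}4=2D\eta\qquad(z=\pm1).
\end{equation}

\medskip
\noindent{\em Cost of effort.} From now on we divide utilities by $\beta$. Put $\eps=\eta/4$. An agent's total cost is at most $\eps(\delta/2)^D$, and every vector $x$ has probability at least $(\delta/2)^D$. She can always examine everything and maximize $Q_x$. Hence, in equilibrium,
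\begin{equation}\label{e-opt}
Q_x(y)\ge\max Q_x-\eps\qquad\text{whenever she reports $y$ at $x$ with positive probability.}
\end{equation}
Otherwise a pure strategy in her support would not be a best response.

For a sign vector $o\in\{-1,1\}^D$, let $ox$ denote the coordinatewise product.

\begin{lemma}\label{l-stable}
Suppose $|h_j(z)-o_jh_j^*(z)|\le\eta$ for all $j$ and $z$. Then, compared with examining everything and reporting $ox_k$, any strategy of $k$ lowers the expectation of $A_k+Z_k$ minus cost by at least $\eta\Pr(X_k\ne ox_k)$. The same holds with $h_j^A$ in place of $h_j$ and $A_k$ in place of $A_k+Z_k$.
\end{lemma}
\begin{proof}
We have $0\le\phi\le2D-3$. By~\eqref{e-margin}, any report $y\ne ox$ therefore loses at least $2(2D\eta-\eta)-(2D-3)\eta\ge2\eta$. Consider a pure strategy that differs from $ox$ with probability $\rho$. If $\rho>0$, then $\rho\ge(\delta/2)^D$, so it loses at least $2\eta\rho$ and saves at most $\eps\rho$ in cost. If $\rho=0$, it must examine every task, and it saves nothing. Now average over pure strategies.
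\end{proof}

\subsection{Equilibrium analysis}

\begin{theorem}\label{t-strict}
On every $\delta$-bounded instance, full effort with truthful reporting is an equilibrium of $\Mech$. It is strict: any deviation that changes a report with positive probability lowers the deviator's utility.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l-stable} with $h_j=h_j^*$ and $o_j=1$.
\end{proof}

The next three lemmas describe an arbitrary equilibrium. The first recovers an approximate form of the hypothesis of~\cite{DG}.

\begin{lemma}\label{l-bet}
In every equilibrium, $\E s_{kl}=O(1/M)$ for all $k$ and $l$.
\end{lemma}
\begin{proof}
Let $e_k=\max_l|\E s_{kl}|$. By giving one answer on a task $l\ge1$ and the opposite answer on all others, agent $k$ can obtain $Me_{\bar k}$ from the bet. Her term $A_k$ minus cost ranges over an interval of length at most $2D+2$. So $\E Z_k\ge Me_{\bar k}-(2D+2)$. Adding the same inequality for $\bar k$ gives $e_k+e_{\bar k}\le(4D+4)/M$.
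\end{proof}

For $l\ge1$, call tasks $0$ and $l$ an agent's {\em pair $l$}. The pair is {\em active} if $s_l(X)$ takes both values $1$ and $-1$ with positive probability. Because of the fee, an agent can have an active pair only by following her evaluations.

\begin{lemma}\label{l-fee}
Fix an equilibrium and an agent, and omit her index.
\begin{enumerate}
\item[(i)] Suppose pair $l$ is active, and let $j=l$, or $j\in\{0,1\}$ if $l=1$. There is a sign $o_j$ such that $o_jz\,h_j(z)\ge(\eta w_j-\eps)/2$ for $z=\pm1$, where $w_0=1$. Moreover, $g_j\in\{0,o_jx_j\}$ almost surely.
\item[(ii)] If pair $l$ is active, then $\E[s_l^2\mid x_l=1]+\E[s_l^2\mid x_l=-1]\le1$.
\item[(iii)] If pair $1$ is active, then $\Pr(X_0\ne o_0x_0)\le\E s_1(ox)^2-\E s_1(X)^2$.
\item[(iv)] If all pairs are active, then $\Pr(X\ne ox)\le\E\phi(ox)-\E\phi(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Throughout, $y$ is reported at $x$ with positive probability, so that~\eqref{e-opt} applies.

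(i) Suppose $s_l(y)\ne0$. Flipping $y_l$ saves $\eta w_l$ in fees. If $l=1$, flipping $y_0$ instead saves at least $\eta(w_1-(D-2))=\eta$. In both cases $y_jh_j(x_j)\ge(\eta w_j-\eps)/2>0$, and $g_j=y_j$. Since the pair is active, this happens with $y_j=1$ and with $y_j=-1$. So the two values of $h_j$ have opposite signs and the stated size, and the sign of $h_j(x_j)$ determines $g_j$ whenever $g_j\neq0$.

(ii) Let $x$ and $x'$ differ only in coordinate $l$. Suppose $y$ is reported at $x$ and $y'$ at $x'$, with $s_l$ nonzero for both. By (i), $y_l=-y'_l=-y_0=y'_0$. Exchange all coordinates other than $l$ between the two reports. In $Q_x(y)+Q_{x'}(y')$, this preserves the linear part and the fees for the other pairs, and removes both fees for pair $l$. The gain is $2\eta w_l>2\eps$, contradicting~\eqref{e-opt}. Thus, given the other evaluations, $s_l$ can be nonzero for at most one value of $x_l$. Average over the other evaluations.

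(iii) By (i), $s_1(y)\ne0$ implies $y_0=o_0x_0$ and $y_1=o_1x_1$, and hence $s_1(ox)\ne0$. It therefore suffices to show that $y_0\ne o_0x_0$ implies $s_1(y)=0\ne s_1(ox)$. The equality has just been shown. If $s_1(ox)=0$ as well, then $y_1\ne o_1x_1$. Flipping both $y_0$ and $y_1$ then gains at least $(\eta-\eps)+(\eta w_1-\eps)-\eta(D-2)=2\eta-2\eps>\eps$, a contradiction.

(iv) If $y\ne ox$, then by (i) the linear part of $Q_x$ is smaller at $y$ than at $ox$ by at least $\eta-\eps>\eps$. So $\phi(y)<\phi(ox)$. Since $\phi$ is integer-valued, the claim follows.
\end{proof}

Under truthful reporting, $s_{kl}^2$ has mean $\nu_k=(1-m_k^2)/2\ge\delta/2$. By~\eqref{e-cov}, $W_k$ has mean $W_k^*=\kappa_{kr}m_k/2$, where $r$ is the reference rater appearing in $W_k$. No equilibrium can do much better on either statistic.

\begin{lemma}\label{l-upper}
In every equilibrium, $\E s_{kl}^2\le\nu_k+O(1/M)$ and $|\E W_k|\le|W_k^*|+O(1/M)$.
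\end{lemma}
\begin{proof}
Take a task $j$ of agent $k$, and let $l=\max(j,1)$ and $\tau=\E s_{kl}^2/\nu_k$. Suppose pair $l$ is active. By Lemma~\ref{l-bet}, each nonzero value of $g_{kj}=\pm s_{kl}$ has probability $\tau\nu_k/2+O(1/M)$. Since $g_{kj}\in\{0,o_{kj}x_{kj}\}$ and $\Pr(x_{kj}=z)=(1+zm_k)/2$,
\[
\E[s_{kl}^2\mid x_{kj}=z]=\tau(1-zm_k)/2+O(1/M).
\]
Taking $j=l$, Lemma~\ref{l-fee}(ii) gives $\tau\le1+O(1/M)$. The same display, with $X_{k0}X_{k1}=1-2s_{k1}^2$, gives
\[
|\partial_jg_{kj}|=\tau/2+O(1/M),\qquad
\partial_j(X_{k0}X_{k1})=\tau m_k+O(1/M)\quad\text{if }j\in\{0,1\}.
\]
If the pair is not active, then $\E s_{kl}^2=|\E s_{kl}|=O(1/M)$, and these slopes are $O(1/M)$. So in all cases they are bounded in absolute value by $1/2+O(1/M)$ and $|m_k|+O(1/M)$, respectively. Finally, by~\eqref{e-cov} and Lemma~\ref{l-bet},
\[
\E W_k=\kappa_{kr}\,\partial_j(X_{k0}X_{k1})\,\partial_jg_{rj}+O(1/M).\qedhere
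\]
\end{proof}

We can now remove the error terms and prove the main result.

\begin{theorem}\label{t-main}
On every $\delta$-bounded instance, every equilibrium of $\Mech$ satisfies $U_i\le U_i^*$ for every agent $i$. If equality holds for even one agent, then all agents exert full effort and report $X_{kj}=o_jx_{kj}$, for signs $o_j$ that depend only on the task. These signs are all equal unless $\mu=0$.
\end{theorem}
\begin{proof}
Fix an equilibrium and an agent $i$ with $U_i\ge U_i^*$. We show that the profile has the stated form. This suffices, because such a profile gives everyone her truthful utility. Indeed, payments are unchanged when all reports are inverted, and when $\mu=0$ inverting a task does not change the distribution of the reports.

Since $A_i+Z_i$ and the cost are $O(M)$,
\begin{equation}\label{e-high}
\E B_i\ge B_i^*-O(M^{-3}).
\end{equation}

{\em Step 1: the other agents nearly follow their evaluations.} All $W_k^*$ have the sign of $\mu$. So by Lemma~\ref{l-upper} and independence, each term $w_ls_{kl}^2$ or $KW_kW_{k+1}$ of $B_i$ has mean at most $O(1/M)$ above its truthful mean. By~\eqref{e-high}, each is also at most $O(1/M)$ below it. With Lemma~\ref{l-bet}, this gives
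\begin{equation}\label{e-both}
\Pr(s_{kl}=z)=(1-m_k^2)/4+O(1/M)\qquad(k\ne i,\ z=\pm1).
\end{equation}
In particular, all pairs of each $k\ne i$ are active. Let $o_k$ be her sign vector from Lemma~\ref{l-fee}, and put
\[
d_k=\Pr(X_k\ne o_kx_k),\qquad d=\sum_{k\ne i}d_k.
\]
By~\eqref{e-field}, $h_j(1)-h_j(-1)$ has the sign of $\partial_jg_{rj}$. Lemma~\ref{l-fee}(i) therefore gives
\begin{equation}\label{e-agree}
o_{kj}=o_{r(k,j),j}\qquad\text{whenever }i\notin\{k,r(k,j)\}.
\end{equation}

Call pair $l$ of an agent $k\neq i$ {\em twisted} if $o_{kl}\ne o_{k0}$. The mean of $s_l(o_kx_k)^2$ is $\nu_k+m_k^2$ for a twisted pair and $\nu_k$ otherwise. We claim that
\begin{equation}\label{e-twist}
\text{if some pair is twisted, then }\mu=O(1/M).
\end{equation}
If pair $1$ is twisted, then by Lemma~\ref{l-fee}(i) one nonzero value of $s_{k1}$ requires $x_{k0}=x_{k1}=1$, and the other requires $x_{k0}=x_{k1}=-1$. One of these events has probability $(1-|m_k|)^2/4$. Comparing with~\eqref{e-both} gives $|m_k|(1-|m_k|)=O(1/M)$, and so $\mu=O(1/M)$. Whether or not pair $1$ is twisted, Lemma~\ref{l-fee}(iii) now shows that $X_{k0}=o_{k0}x_{k0}$ outside an event of probability $O(1/M)$. Outside that event, the preceding argument applies to any twisted pair $l$. This proves~\eqref{e-twist}.

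It follows that $\E\phi(o_kx_k)$ and $\E\phi(X_k)$ are both within $O(1/M)$ of the truthful value. By Lemma~\ref{l-fee}(iv), $d=O(1/M)$.

\smallskip
{\em Step 2: the case where all signs $o_{kj}$, $k\ne i$, are equal.} Inverting all reports if necessary, assume that they equal $1$. Put $d_i=\Pr(X_i\ne x_i)$.

Suppose each reference rater of an agent $k$ misreports with probability $O(1/M)$. Then $h_j^A=h_j^*+O(1/M)$. A deviation to the truthful strategy makes the mean of her bet zero, so Lemma~\ref{l-stable} and the equilibrium condition imply
\begin{equation}\label{e-zero}
\E Z_k\ge\eta d_k.
\end{equation}
This applies to $k=i$. Lemma~\ref{l-bet} gives $\E Z_i=O(1/M)$, so $d_i=O(1/M)$. Hence~\eqref{e-zero} applies to every agent. The bets sum to zero, so every $d_k$ is zero and the profile is truthful.

\smallskip
{\em Step 3: the bonus when the signs are not all equal.} Let a superscript $\circ$ denote a mean in the profile where each $k\ne i$ reports exactly $o_kx_k$. With $j,j',r$ as in the definition of $W_k$, equations~\eqref{e-cov} and~\eqref{e-agree} give
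\[
W_k^\circ=\frac{m_k}2\Big[\big(\kappa_{kr}-(D-1)\gamma\big)o_{kj'}+\gamma\sum_{l\ne j'}o_{kl}\Big]+o_{k0}o_{k1}m_k^2\,g_{rj}^\circ
=W_k^*\,\bar o_k+O(|\mu|^3).
\]
Here $\bar o_k$ is a convex combination of the signs $o_{kl}$ with all weights at least $\gamma$, because $D\gamma\le\kappa_{kr}\le1$. The error term vanishes if no pair is twisted.

The agents other than $i$ form a path in the cyclic numbering. So some consecutive $k,k+1$ among them have $o_{kl}\ne o_{k+1,l'}$ for some $l,l'$, and then $1-\bar o_k\bar o_{k+1}\ge2\gamma^2$. Also $W_k^*W_{k+1}^*\ge\delta^8\mu^2/4$. Twisted pairs increase the first sum in $B_i$ by at most $2nD\mu^2$. Therefore
\[
B_i^\circ\le B_i^*+2nD\mu^2-\tfrac12K\delta^8\gamma^2\mu^2+O(\mu^4)=B_i^*-2nD\mu^2+O(\mu^4),
\]
again with no error term if no pair is twisted. In that case, \eqref{e-high} and $\E B_i=B_i^\circ+O(d)$ give $\mu^2=O(1/M)$. If some pair is twisted, the same bound follows from~\eqref{e-twist}. So in both cases $B_i^\circ\le B_i^*-\mu^2$.

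Now $\E W_k$ and $W_k^\circ$ are both $O(M^{-1/2})$, and they differ by $O(d)$. Together with Lemma~\ref{l-fee}(iv), this yields
\begin{equation}\label{e-loss}
\E B_i\le B_i^\circ-d+O(M^{-1/2})\,d\le B_i^*-\mu^2-d/2.
\end{equation}

{\em Step 4: agent $i$'s own terms in this case.} By~\eqref{e-high} and~\eqref{e-loss}, $\mu^2+d=O(M^{-3})$. For every $k\ne i$,
\[
\E s_{kl}=O(|\mu|+d)=O(M^{-3/2}),\qquad\partial_jg_{kj}=o_{kj}/2+O(d).
\]
Define $o_{ij}=o_{r(i,j),j}$. By~\eqref{e-field}, agent $i$ faces $h_j=o_{ij}h_j^*+O(M^{-1/2})$. By Lemma~\ref{l-stable}, she examines every task and reports $o_ix_i$.

Her cost is thus the truthful cost, and her expected fee is at least the truthful fee. Since $\E X_{ij}$ and $\E s_{il}$ are $O(|\mu|)$, equation~\eqref{e-cov} gives $\E A_i\le A_i^*+O(\mu^2+d)$, and $\E Z_i=O(M)(\mu^2+d)$. Hence
\[
0\le U_i-U_i^*\le O(M)(\mu^2+d)-M^4(\mu^2+d/2).
\]
For large $M$ this forces $\mu=d=0$. By~\eqref{e-agree} and the definition of $o_{ij}$, all raters of a task use the same sign.
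\end{proof}

\noindent{\bf The remaining ties.} Inverting every report at prior $\mu$ is the same, after renaming the evaluations, as being truthful at prior $-\mu$. So if a mechanism makes truthful effort a best equilibrium at both priors, then inversion is an equilibrium at both, and the two resulting inequalities force it to give the same utility. At $\mu=0$, renaming the evaluations of a single task leaves the game unchanged. The exceptions in Theorem~\ref{t-main} are therefore exactly the unavoidable ones.

\section{More than Two Answers}
\label{s-many}

Now let evaluations and reports take $C\ge2$ values, identified with the unit vectors of $\mathbb R^C$. Costs and strategies are as before. Fix a symmetric $C\times C$ matrix $S$ with entries in $\{0,1\}$ and distinct rows. An instance is {\em $(S,\delta)$-bounded} if different tasks are independent, agent $k$'s evaluation has the same distribution $m_k$ on all her tasks, and for any two raters $k,r$ of a task $j$ the quantity
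\[
\Delta(c,c')=\Pr(x_{kj}=c,\,x_{rj}=c')-m_k(c)m_r(c')
\]
is at least $\delta$ when $S(c,c')=1$ and at most $-\delta$ otherwise. This implies $m_k(c)\ge\delta$. The matrix $\Delta$ may vary with the agents and the task, and the mechanism knows only $S$ and $\delta$. The case $S=I$ is the categorical model of~\cite{SAFP}, with a margin. It includes binary tasks on which proficiency depends on the type.

Call maps $o,o'$ of the answers {\em compatible} if $S(oc,o'c')=S(c,c')$ for all $c,c'$. Since $S$ has distinct rows and columns, compatible maps are permutations, and each determines the other. Call $o$ a {\em relabeling} if it belongs to a compatible pair.

We use two disjoint copies of the following assignment. The tasks are the cells of a $D\times D$ Latin square, and the agents are its rows, columns and symbols. Thus $n=6D$ and $T=3$, and two agents share at most one task. An agent's opponent is her twin in the other copy, and reference raters are as before.

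\begin{theorem}\label{t-many}
For every $S$ and $\delta$ and all sufficiently large $D$, there is a deterministic mechanism on this assignment with the following properties on every $(S,\delta)$-bounded instance. Full effort with truthful reporting is a strict equilibrium, and every equilibrium satisfies $U_i\le U_i^*$ for all $i$. If equality holds for some agent, then every agent $k$ exerts full effort and reports $o_{kj}x_{kj}$, where $o_{kj}$ is compatible with $o_{r(k,j),j}$ and the distribution $o_{kj}m_k$ does not depend on $j$.
\end{theorem}

\subsection{The mechanism}

As before, the delicate case is a relabeling that barely changes the marginals. We use a deduction that does not respond to such a relabeling to first order, and a reward that penalizes it to second order.

Put $\zeta=\delta/60$. For an integer $N$, let $\omega$ be the even polynomial with $\omega(0)=0$ and $\omega''(z)=40C(1-z^2)^N$. On the probability simplex define
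\[
H(m)=\sum_{c<c'}\omega\big(m(c)-m(c')\big),\qquad
\Psi_c(m)=\int_0^{m(c)}\Big[1-\Big(1-\prod_{c'}(t-m(c'))^2\Big)^N\Big]dt.
\]
The function $H$ is symmetric, and $\Psi$ commutes with permutations. As $N\to\infty$, $\omega'\to0$ uniformly on $[-1,1]$. The integrand in $\Psi_c$ lies in $[0,1]$, and tends to $1$ uniformly when $t$ stays a fixed distance from all the $m(c')$. We may therefore fix $N$ so that, throughout the simplex,
\[
\|\nabla H(m)\|_\infty\le\zeta/2,\qquad\|\Psi(m)-m\|_1\le\zeta.
\]
In this section, asymptotic notation refers to $D\to\infty$, with constants depending only on $C$ and $\delta$. Unmarked norms are Euclidean.

A polynomial $P$ of degree $q$ on the simplex can be written as $\tilde P(m,\dots,m)$ with $\tilde P$ symmetric and $q$-linear. For a list $v$ of probability vectors, let $\hat P(v)$ be the average of $\tilde P$ over all $q$-tuples of entries with distinct indices. If the entries are independent random vectors, then $\E\hat P(v)=\hat P(\E v)$. For a list of length $D$, put $G(v)=D\hat H(v)$, and let $v_{-j}$ be the list with entry $j$ omitted.

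Let $f_{kj}$ be the average of $k$'s reports on her tasks other than $j$, and now let $g_{kj}=X_{kj}-f_{kj}$. Given $i$, choose for each task $j$ a {\em center} $r\ne i$ among its raters. Let $\mathcal P_i$ be the set of triples $(j,k,r)$ in which $r$ is the center of $j$ and $k\notin\{i,r\}$ is a rater of $j$. As $T=3$, every rater of $j$ other than $i$ occurs in one or two triples for $j$. Agent $i$ is paid $\beta(A_i+Z_i+D^{15}B_i)$, where $\beta=4D\delta^{-D-1}$ and
\begin{align*}
A_i&=\sum_j\big\langle X_{ij},\,S\big(X_{r(i,j),j}-\hat\Psi(X_{r(i,j),-j})\big)\big\rangle+G(X_i),\\
Z_i&=\pm D^3\sum_{l\ge1}\langle X_{il}-X_{i0},\,X_{\bar\imath l}-X_{\bar\imath0}\rangle,\\
B_i&=\sum_{(j,k,r)\in\mathcal P_i}\langle g_{kj},Sg_{rj}\rangle+\sum_{k\ne i}G(X_k).
\end{align*}
Opponents have opposite signs in $Z_i$. We again divide utilities by $\beta$.

\subsection{Equilibrium analysis}

\begin{lemma}\label{l-poly}
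There is a constant $V_0>0$ such that the following hold for large $D$.
\begin{enumerate}
\item[(i)] Changing one entry $v_j$ to $v'_j$ changes $G(v)$ by at most $\zeta\|v_j-v_j'\|_1$.
\item[(ii)] Suppose all $v_j$ are permutations of one vector $m$, with average $\bar v$, and $V=\sum_j\|v_j-\bar v\|^2\le V_0$. Then $G(v)\le DH(m)-10CV$ and $\hat\Psi(v_{-j})=\Psi(v_j)+O(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ be the degree of $H$.

(i) The change is $q$ times the average of $\tilde H(v'_j-v_j,\cdot,\dots,\cdot)$ over other entries sampled without replacement. Sampling with replacement alters this by $O(1/D)\|v'_j-v_j\|_1$. It then equals $\langle\nabla H(u),v'_j-v_j\rangle$, where $u$ is the average of the other entries.

(ii) Sample $q$ indices independently and uniformly, and condition on which of them coincide. Expand $\tilde H$ around $\bar v$. Each index is still uniform, so the linear terms have mean zero. The higher terms have mean $O(V/D)$ by Cauchy--Schwarz. Thus each conditional mean is $H(\bar v)+O(V/D)$. The unconditional mean is exactly $H(\bar v)$, and a coincidence has probability $O(1/D)$. Hence $\hat H(v)=H(\bar v)+O(V/D^2)$, that is, $G(v)=DH(\bar v)+O(V/D)$.

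Divide the answers into classes by sorting the coordinates of $v_0$ and cutting at gaps larger than $2\sqrt V$. Since $\|v_j-v_0\|_\infty\le2\sqrt V$, each $v_j$ rearranges the coordinates of $v_0$ within classes. So $v_j-\bar v$ sums to zero on each class, and coordinates of $v_j$ in one class differ by at most $2C\sqrt V$.

For a pair $c<c'$, let $z_j=v_j(c)-v_j(c')$, with average $\bar z$. By convexity, $\sum_j(\omega(z_j)-\omega(\bar z))\ge0$. If $c,c'$ lie in one class and $V_0$ is small, then $\omega''\ge20C$ on the relevant interval, and the sum is at least $10C\sum_j(z_j-\bar z)^2$. A vector $u$ with zero sum on a class of size $t$ satisfies $\sum_{c<c'}(u(c)-u(c'))^2=t\sum_cu(c)^2$ on that class, and vanishes there if $t=1$. Summing over pairs gives
\[
DH(m)-DH(\bar v)=\sum_j\big(H(v_j)-H(\bar v)\big)\ge20CV,
\]
which proves the first claim.

For the second, expand around $v_j$. Up to $O(V)$, the difference $\hat\Psi(v_{-j})-\Psi(v_j)$ is the average over $l\ne j$ of the derivative of $\Psi$ at $v_j$ in the direction $v_l-v_j$. This direction is a combination, with coefficients $O(\sqrt V)$, of differences of unit vectors $c,c'$ in one class. The derivative of $\Psi$ along such a difference vanishes wherever $m(c)=m(c')$, because the integrand is symmetric in $m$ and is zero at the upper limit. At $v_j$ it is therefore $O(\sqrt V)$.
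\end{proof}

Given a strategy and relabelings $o_{kj}$ for agent $k$, write
\[
d_{kj}=\Pr(X_{kj}\ne o_{kj}x_{kj}),\qquad d_k=\sum_jd_{kj},\qquad v_{kj}=o_{kj}m_k,\qquad V_k=\sum_j\|v_{kj}-\bar v_k\|^2.
\]

\begin{lemma}\label{l-reply}
Suppose $d_r+V_r\le D^{-10}$ whenever $r$ is the opponent or a reference rater of $k$. Then every best response of $k$ examines all tasks and reports $o_{kj}x_{kj}$, where $o_{kj}$ is compatible with $o_{r(k,j),j}$.
\end{lemma}
\begin{proof}
Apart from $G(X_k)$, the conditional mean of $A_k+Z_k$ is additive over $k$'s tasks. Suppose $x_{kj}=c$, and let $r=r(k,j)$. By Lemma~\ref{l-poly}(ii), reporting $o_{kj}b$ on task $j$ contributes
\[
\sum_{c'}S(b,c')\Big(\frac{\Delta(c,c')}{m_k(c)}+m_r(c')-\Psi_{c'}(m_r)\Big)+o(1).
\]
Here conditioning on $x_k$ multiplies the probability that $r$ departs from her relabelings by at most $1/\delta$, and the bet contributes $O(D^3\cdot D\cdot D^{-5})$. The rows of $S$ are distinct, so $b=c$ beats every other choice by at least $\delta-\zeta-o(1)$. Each changed report alters $G$ by at most $2\zeta$. Any other report vector therefore loses at least $\delta/2$. A pure strategy that ever uses one loses at least $\delta^{D+1}/2$ in expectation, while the total cost is at most $D/\beta=\delta^{D+1}/4$.
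\end{proof}

The argument of Lemma~\ref{l-bet} still applies. By reporting a suitable $c$ on task $l$ and $c'$ elsewhere, agent $k$ can win at least $D^3\|\E X_{\bar kl}-\E X_{\bar k0}\|_\infty$ from the bet, whereas $A_k=O(D)$. So in every equilibrium,
\begin{equation}\label{e-bet2}
\|\E X_{kj}-\E X_{kl}\|_1=O(D^{-2})\qquad\text{for all }k,j,l.
\end{equation}

\begin{lemma}\label{l-bonus}
For every equilibrium and agent $i$, there are relabelings $o_{kj}$ for all $k\ne i$ such that
\[
\E B_i\le B_i^*-\frac\delta{36}\,Y+\xi,\qquad\text{where }Y=\sum_{k\ne i}(d_k+V_k).
\]
Here $\xi=e^{-\Omega(D)}$, and we may take $\xi=0$ if all these $d_k$ vanish.
\end{lemma}
\begin{proof}
Write $\Cov_S(F,F')=\E\langle F,SF'\rangle-\langle\E F,S\,\E F'\rangle$ and $e_{kj}=\E g_{kj}$. For each triple in $\mathcal P_i$,
\begin{equation}\label{e-split}
\E\langle g_{kj},Sg_{rj}\rangle=\Cov_S(X_{kj},X_{rj})-\Cov_S(f_{kj},g_{rj})-\Cov_S(X_{kj},f_{rj})+\langle e_{kj},Se_{rj}\rangle.
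\end{equation}
Under truthful reporting, the first term is $\sum_{c,c'}\Delta(c,c')S(c,c')$ and the others vanish.

{\em The first term.} For the raters $k$ of task $j$, take independent random maps $F_k$ such that $F_k(c)$ has the law of $X_{kj}$ given $x_{kj}=c$. The first term equals $\sum_{c,c'}\Delta(c,c')\,\E S(F_k(c),F_r(c'))$. It falls short of its truthful value by at least $\delta\ell$, where $\ell$ is the probability that $F_k$ and $F_r$ are not compatible. For the center $r$, let $o_{rj}$ be the relabeling that $F_r$ is most likely to equal, and let $o_{kj}$ be compatible with it. Each value of $F_k$ is compatible with at most one map, so $1-\ell\le\Pr(F_r=o_{rj})$. Thus $\Pr(F_r\ne o_{rj})\le\ell$, and consequently $\Pr(F_k\ne o_{kj})\le2\ell$. So $d_{kj}+d_{rj}\le3\ell$, and the first terms lose at least $(\delta/3)\sum_{k\ne i}d_k$ in total.

{\em The middle terms.} Those containing $f_{kj}$ sum to $\E\langle f_{kj},\psi_j(x_{kj})\rangle$ for a bounded function $\psi_j$ of mean zero, because the other agent shares only task $j$ with $k$. Put $\Phi_l=\frac1{D-1}\sum_{j\ne l}\psi_j(x_{kj})$, which has mean zero and is independent of $x_{kl}$. Then
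\[
\sum_j\E\langle f_{kj},\psi_j(x_{kj})\rangle=\sum_l\E\langle X_{kl}-o_{kl}x_{kl},\Phi_l\rangle\le2\zeta d_k+e^{-\Omega(D)},
\]
since $\Pr(\|\Phi_l\|_\infty>\zeta)\le e^{-\Omega(D)}$ by Hoeffding's inequality. The left side is zero if $d_k=0$. Let $\xi$ be the sum of these exponential errors.

{\em The last term and $G$.} The last terms in~\eqref{e-split} sum to at most $C\sum_{k\ne i}\sum_j\|e_{kj}\|^2$, and $\|e_{kj}\|=O(D^{-2})$ by~\eqref{e-bet2}. Lemma~\ref{l-poly}(i) gives $\E G(X_k)\le G(v_k)+2\zeta d_k$, while the truthful mean is $DH(m_k)$. We distinguish two cases for each $k$.

Suppose $V_k\le V_0$. Let $e^\circ_{kj}=\frac D{D-1}(v_{kj}-\bar v_k)$, so that $\sum_j\|e_{kj}-e^\circ_{kj}\|\le4d_k$. From $\|e\|^2\le\|e^\circ\|^2+2\|e\|\|e-e^\circ\|$ we get
\[
C\sum_j\|e_{kj}\|^2\le4CV_k+o(1)d_k.
\]
Lemma~\ref{l-poly}(ii) gives $G(v_k)\le DH(m_k)-10CV_k$. In all, agent $k$ accounts for a loss of at least $(\delta/3-4\zeta-o(1))d_k+6CV_k$.

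Suppose instead that $V_k>V_0$. Choose $l$ to minimize $d_{kl}$. Since $\|\E X_{kj}-v_{kj}\|_1\le2d_{kj}$, equation~\eqref{e-bet2} gives
\[
V_0<V_k\le\sum_j\|v_{kj}-v_{kl}\|_1\le4d_k+O(1/D).
\]
For large $D$, it follows that $d_k\ge V_0/5$ and that the sum is at most $5d_k$. So $G(v_k)\le DH(m_k)+5\zeta d_k$ by Lemma~\ref{l-poly}(i), and $C\sum_j\|e_{kj}\|^2=o(1)d_k$. Agent $k$ accounts for a loss of at least $(\delta/3-9\zeta-o(1))d_k\ge\delta d_k/6$, and $V_k\le5d_k$.

In both cases the loss is at least $\delta(d_k+V_k)/36$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-many}]
Lemma~\ref{l-reply}, with identity relabelings, shows that the truthful profile is a strict equilibrium. Now fix an equilibrium with $U_i\ge U_i^*$, and take the relabelings of Lemma~\ref{l-bonus}. Since $A_i+Z_i=O(D^4)$, that lemma gives $Y=O(D^{-11})$. By Lemma~\ref{l-reply}, agent $i$ examines every task and applies relabelings $o_{ij}$ compatible with those of her reference raters. So $d_i=0$, and $V_i=O(D^{-3})$ by~\eqref{e-bet2}.

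Lemma~\ref{l-poly}(ii), applied to $i$ and to her reference raters, gives $\E A_i\le A_i^*+O(Y)-10CV_i$. Also
\[
\E Z_i\le O(D^4)\sqrt{V_i}\,\big(\sqrt{V_{\bar\imath}}+d_{\bar\imath}\big)\le V_i+O(D^8)Y.
\]
Combining these with Lemma~\ref{l-bonus}, for large $D$ we obtain
\begin{equation}\label{e-final}
0\le U_i-U_i^*\le-V_i-Y+D^{15}\xi.
\end{equation}
Thus $V_i$ and $Y$ are exponentially small, and Lemma~\ref{l-reply} applies to every agent. Each agent $k$ therefore exerts full effort and applies a fixed permutation to each task $j$, compatible with $o_{r(k,j),j}$. That permutation is $o_{kj}$, because $d_{kj}<\delta$ and every evaluation has probability at least $\delta$. So all $d_k$ vanish, and~\eqref{e-final} holds with $\xi=0$. Hence $U_i=U_i^*$ and every $V_k$ is zero.
\end{proof}

\section{Creating the Task Assignment}
\label{s-graph}

We return to binary tasks and show that admissible assignments are plentiful.

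\begin{lemma}
Consider any assignment in which two agents share at most one task. Two disjoint copies of it form an admissible assignment. It is itself admissible if $n$ is even and $n\ge2(DT)^3$.
\end{lemma}
\begin{proof}
For the first claim, number the agents alternately from the two copies. For the second, at most $(1+D(T-1))^3\le(DT)^3$ agents lie within distance $3$ of a given agent, including herself. So the graph joining agents at distance at least $4$ has minimum degree at least $n/2$. By Dirac's theorem~\cite{Dirac}, such a graph has a Hamiltonian cycle, which gives the numbering.
\end{proof}

For any $D$ and $T$, we may start from the assignment whose agents are the points of $\{1,\dots,T\}^D$ and whose tasks are the axis-parallel lines. For $D=T=2$, two triangles give an admissible assignment with six agents and six tasks. The cycle in Proposition~\ref{p-old} is also admissible, as we see by numbering it in steps of five. A large pool can be divided into teams that run the mechanism separately, so the payments need not grow with the pool.

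By contrast, the common practice of giving everyone the same batch of tasks cannot work. The averaging argument below is related to those in~\cite{GWL}.

\begin{proposition}\label{p-dense}
Suppose all agents have the same tasks, all $p_i=1$, and costs are positive. If full effort with truthful reporting is an equilibrium of a mechanism, then that mechanism has an equilibrium with no effort and strictly larger total utility.
\end{proposition}
\begin{proof}
A truthful agent learns the type vector $\theta$ and knows that the others will report it. Every $\theta$ has positive probability, so reporting $\theta$ must be a best response whenever the others report $\theta$. For each fixed $\theta$, it is therefore an equilibrium for everyone to report $\theta$ without effort. Choose $\theta$ to maximize the total payment. This pays at least the truthful average and saves all the costs.
\end{proof}

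\section{Discussion}
\label{s-disc}

We have shown that truthful effort can be made every agent's best equilibrium without assuming that agents treat their tasks alike. Since the theorems cover all Nash equilibria, they also cover agreements made in advance, and coordination on a public coin that is independent of the evaluations. They do not cover an additional cheap signal seen only by the raters of a task, such as a hash of its content. A signal of that kind can have exactly the distribution of a perfect evaluation, so a mechanism that allows $p_i=1$ cannot tell the two apart. Equilibria without effort also continue to exist, as Nash's theorem requires, although every agent strictly prefers the truthful one.

Several questions remain. Our payments are large compared with the cost of effort, and we have not tried to minimize them. The bound $\delta$ affects the relative weights of our payment terms, whereas in~\cite{DG} it affects only the overall scale; we do not know whether this is necessary. For more than two answers, we have not determined whether $T=2$ or small $D$ suffices, or whether knowledge of the sign pattern can be dropped. Finally, tasks with different priors remain a challenge, since the bets rely on a truthful agent having the same marginal distribution on all her tasks.

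\begin{thebibliography}{99}\small
\bibitem{Aznag} A.~Aznag, R.~Bowers, R.~Cummings, J.~Hartline, M.~vonAllmen, and B.~Waggoner. Sample complexity of peer prediction. arXiv:2608.16838, 2026.
\bibitem{DG} A.~Dasgupta and A.~Ghosh. Crowdsourced judgement elicitation with endogenous proficiency. In {\em WWW}, 2013. arXiv:1303.0799.
\bibitem{DGP} C.~Daskalakis, P.~W. Goldberg, and C.~H. Papadimitriou. The complexity of computing a Nash equilibrium. {\em SIAM Journal on Computing}, 39(1), 2009.
\bibitem{Dirac} G.~A. Dirac. Some theorems on abstract graphs. {\em Proceedings of the London Mathematical Society}, 1952.
\bibitem{Fro} R.~Frongillo. Joint-task truthfulness of the DMI mechanism. arXiv:2606.19618, 2026.
\bibitem{GWL} A.~Gao, J.~R. Wright, and K.~Leyton-Brown. Incentivizing evaluation via limited access to ground truth: Peer-prediction makes things worse. arXiv:1606.07042, 2016.
\bibitem{JS} M.~O. Jackson and H.~F. Sonnenschein. Overcoming incentive constraints by linking decisions. {\em Econometrica}, 75(1), 2007.
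\bibitem{Kong} Y.~Kong. Dominantly truthful peer prediction mechanisms with a finite number of tasks. {\em Journal of the ACM}, 71(2), 2024.
\bibitem{Kong26} Y.~Kong. Limits of finite-sample dependence measures under data processing inequality. arXiv:2606.14225, 2026.
\bibitem{KLS} Y.~Kong, K.~Ligett, and G.~Schoenebeck. Putting peer prediction under the micro(economic)scope and making truth-telling focal. In {\em WINE}, 2016.
\bibitem{KS18} Y.~Kong and G.~Schoenebeck. Equilibrium selection in information elicitation without verification via information monotonicity. In {\em ITCS}, 2018.
\bibitem{KS19} Y.~Kong and G.~Schoenebeck. An information theoretic framework for designing information elicitation mechanisms that reward truth-telling. {\em ACM Transactions on Economics and Computation}, 7(1), 2019.
\bibitem{MRZ} N.~Miller, P.~Resnick, and R.~Zeckhauser. Eliciting informative feedback: The peer-prediction method. {\em Management Science}, 51(9), 2005.
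\bibitem{SY} G.~Schoenebeck and F.-Y. Yu. Learning and strongly truthful multi-task peer prediction: A variational approach. In {\em ITCS}, 2021.
\bibitem{SAFP} V.~Shnayder, A.~Agarwal, R.~Frongillo, and D.~C. Parkes. Informed truthfulness in multi-task peer prediction. In {\em EC}, 2016.
\bibitem{YZ} F.-Y. Yu and Y.~Zhang. Speakeasy: Auditing cheap signals in peer prediction. arXiv:2612.31719, 2026.
\bibitem{ZS} Y.~Zhang and G.~Schoenebeck. Multitask peer prediction with task-dependent strategies. In {\em WWW}, 2023.
\end{thebibliography}

\end{document}
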